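\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CAT}{\textup{CAT}}

\begin{document}

\title[A non-hyperbolic subgroup from dodecahedra]{A finitely presented non-hyperbolic subgroup of a hyperbolic group, by gluing dodecahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{20F67}
\keywords{hyperbolic group, finiteness properties, right-angled dodecahedron}

\begin{abstract}
By a theorem of Brady, a torsion-free hyperbolic group can map onto $\Z$ with a kernel that is finitely presented but not of type $FP_3$. We give a short proof by gluing right-angled hyperbolic dodecahedra. Hyperbolicity comes from the link condition, finite presentability from van Kampen's theorem, and the failure of $FP_3$ from the inequality $12<64$.
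\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group is hyperbolic, in the sense of Gromov \cite{Gromov}, when the geodesic triangles in its Cayley graph are uniformly thin. Such a group is finitely presented and of type $FP_n$ for every $n$. A subgroup that lacks one of these properties therefore cannot be hyperbolic. Finitely generated subgroups of this kind were first found by small cancellation theory \cite{Rips}.

\begin{thm}[Rips]\label{rips}
Some hyperbolic group has a finitely generated subgroup that admits no finite presentation.
\end{thm}

Finitely presented examples came much later \cite[Theorem 1.1]{Brady}.

\begin{thm}[Brady]\label{brady}
There is an exact sequence $1\to H\to G\to\Z\to 1$ in which
\begin{enumerate}
\item $G$ is a torsion-free hyperbolic group,
\item $H$ has a finite presentation,
\item $H$ fails to be of type $FP_3$, and so is not hyperbolic.
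\end{enumerate}
\end{thm}

Brady used a branched cover of a product of three graphs. Lodha \cite{Lodha} used a subcomplex of such a product, and Kropholler \cite{Kropholler} generalized both constructions. These proofs obtain the finiteness properties from Bestvina--Brady Morse theory \cite{BB}, and hyperbolicity from a case analysis that excludes flat planes. Further examples come from real and complex hyperbolic lattices \cite{IMM,LMP,LP}.

The work closest to ours is more recent. Lafont, Minemyer, Sorcar, Stover and Wells \cite[\S3]{LMSSW} enlarge a flag complex so that each pair of non-adjacent vertices supplies a move in the game of Jankiewicz, Norin and Wise \cite{JNW}. Italiano, Migliorini and Ng \cite[\S3]{IMN} show that this device gives a finitely presented kernel if the complex is simply connected and remains so when any simplex is deleted. They obtain examples as in Theorem \ref{brady}, excluding type $F_3$ by means of Euler characteristics and $L^2$-Betti numbers. Their criterion applies to the icosahedron, and this is the shortest earlier route to Theorem \ref{brady} that we know. It passes through a Coxeter group on $72$ generators, an $18$-dimensional cube complex, the game, a homotopy equivalence between enlarged and original links, and the Bestvina--Brady theorem. The failure of $FP_3$ then needs a separate argument.

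We keep from \cite{LMSSW,IMN} the idea of using one coordinate for each non-adjacent pair, with the observation that at each position one member of the pair leads down and the other leads up. Our group is in fact the one that their method assigns to the icosahedron. What we add is a proof that takes place in dimension three and needs none of the machinery just listed. We prove the following statement, which implies Theorem \ref{brady}.

\begin{thm}\label{main}
There are a finite connected $3$-dimensional complex $X$ and a connected infinite cyclic cover $Y\to X$ with the following properties.
\begin{enumerate}
\item The universal cover of $X$ is $\CAT(-1)$.
\item The inclusion of some finite connected subcomplex $Y_0\subset Y$ induces an isomorphism of fundamental groups.
\item $H_3(Y;\Z)$ has infinite rank.
\end{enumerate}
\end{thm}

The complex $X$ is made of right-angled hyperbolic dodecahedra, so (1) is read off from a vertex link. For (2) we add the dodecahedra of $Y$ one at a time, and each is attached along a disc or a sphere. This way of assembling a complex is familiar from the Solomon--Tits theorem \cite[Chapter 4]{AB}, and ordering by a height is the idea behind \cite{BB}. Property (3) holds because $X$ has more $3$-cells than $2$-cells.

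Section 2 collects the facts we use. We construct $X$ and $Y$ in Section 3 and complete the proof in Section 4.

\section{Preliminaries}

\subsection{Negatively curved polyhedral complexes}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. A join of finite discrete sets is flag. A spherical simplicial complex is \emph{all-right} if all its edges have length $\pi/2$. We use the following standard form of the link condition; see \cite[II.5.18, II.5.2, II.4.1 and III.H.1.2]{BH}.

\begin{thm}[Gromov]\label{link}
Let $X$ be a finite connected complex of compact convex hyperbolic polyhedra, glued by isometries of faces. If every vertex link is an all-right flag complex, then the universal cover of $X$ is $\CAT(-1)$. Consequently $X$ is aspherical, and $\pi_1(X)$ is torsion-free and hyperbolic.
\end{thm}

\subsection{Finiteness properties of groups}

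A group $H$ is of \emph{type $F_n$} if it has a $K(H,1)$ with finitely many cells in dimensions at most $n$. Type $F_2$ is the same as finite presentability. The group is of \emph{type $FP_n$} if the trivial $\Z H$-module $\Z$ has a projective resolution that is finitely generated in degrees at most $n$. Tensoring such a resolution with $\Z$ shows that $H_n(H;\Z)$ is then a finitely generated abelian group.

\subsection{The right-angled dodecahedron}

As a regular dodecahedron in $\mathbb{H}^3$ expands, its dihedral angle decreases continuously from the Euclidean value, which is obtuse, towards $\pi/3$. So there is a compact regular dodecahedron $P\subset\mathbb{H}^3$ with right dihedral angles. From now on a \emph{face} means one of its twelve closed pentagons.

Each face meets five others and is disjoint from the remaining six. Let $E$ be the set of the $36$ unordered pairs of disjoint faces.

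\begin{lemma}\label{disc}
Choose one face from each pair in $E$. The union of the chosen faces is either $\partial P$ or a closed disc. In particular it is connected and simply connected.
\end{lemma}

\begin{proof}
The faces that are never chosen meet pairwise. Among the five neighbors of a face, only cyclically consecutive ones meet. So if there are unchosen faces, they are a single face, two faces with a common edge, or three faces with a common vertex. In each case they form a disc in the sphere $\partial P$, and the chosen faces form the complementary disc.
\end{proof}

\section{A $\CAT(-1)$ complex}

For each $e\in E$ take a copy of the real line, subdivided at the integers, and label its edges alternately by the two faces in $e$. We call it the \emph{$e$-th line}.

\begin{defn}
For $p\in P$ and $x,y\in\Z^E$, write $(p,x)\sim(p,y)$ if for every $e\in E$ one of the following holds.
\begin{enumerate}
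\item $x_e=y_e$.
\item $x_e$ and $y_e$ are the ends of an edge of the $e$-th line whose label contains $p$.
\end{enumerate}
Let $\widehat X=(P\times\Z^E)/{\sim}$.
\end{defn}

The two faces in $e$ are disjoint, so the edges of the $e$-th line whose label contains $p$ are pairwise disjoint. Hence $\sim$ is an equivalence relation. It depends only on the open cell of $P$ that contains $p$. Thus $\widehat X$ is a polyhedral complex, made of embedded copies $P\times\{x\}$ of $P$ glued by identity maps. We call these copies \emph{chambers}. If $x$ and $y$ differ by $1$ in a single coordinate, then their chambers share a face. So $\widehat X$ is connected.

The group $\Lambda=(2\Z)^E$ acts on $\widehat X$ by translating $x$, since even translations preserve the labels. Equivalent points satisfy $|x_e-y_e|\le 1$ for all $e$, so each chamber is disjoint from its nontrivial translates. In particular $\Lambda$ permutes the cells freely.

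\begin{defn}
Let $K<\Lambda$ be the subgroup of vectors with coordinate sum zero, and put
\[
X=\widehat X/\Lambda,\qquad Y=\widehat X/K .
\]
\end{defn}

Then $X$ is a finite connected complex, and $Y\to X$ is a connected regular cover with deck group $\Lambda/K\cong\Z$. Chambers embed in both quotients.

\begin{lemma}\label{local}
The complex $X$ has the following properties.
\begin{enumerate}
\item It has $2^{36}$ cells of dimension $3$ and $12\cdot 2^{30}$ cells of dimension $2$.
\item Each vertex link is the all-right join of three sets of $64$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
The $3$-cells of $X$ are indexed by $\Z^E/\Lambda=(\Z/2)^E$. Two of them share their copy of a face $a$ exactly when their indices agree outside the six pairs that contain $a$. So each of the twelve faces has $2^{30}$ copies in $X$, which proves (1).

For (2) we may work in $\widehat X$. Consider a vertex $(p,x)$, where $p$ lies on the faces $a,b,c$. No pair in $E$ contains two of these faces. The chambers at $(p,x)$ are therefore indexed by a product $S_a\times S_b\times S_c$. Here $S_a$ is the set of the $2^6$ possible values of the six coordinates $e\ni a$, and similarly for $b$ and $c$. Two of these chambers are identified at a point $q$ near $p$ exactly when their indices agree in every factor whose face does not contain $q$.

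The link of $p$ in $P$ is an all-right triangle. By the last paragraph, the copies of its vertex in the direction of $b\cap c$ are indexed by $S_a$. The copies of its side in $c$ are indexed by $S_a\times S_b$, and likewise for the other vertices and sides. So the link of $(p,x)$ is the join $S_a*S_b*S_c$.
\end{proof}

By Theorem \ref{link}, the universal cover of $X$ is $\CAT(-1)$. This is part (1) of Theorem \ref{main}.

\section{A subgroup of type $F_2$ but not type $FP_3$}

The \emph{height} of the chamber $P\times\{x\}$ is $\sum_{e}x_e$. It is invariant under $K$, so the chambers of $Y$ have heights as well. Two vectors with the same height and the same class modulo $2$ differ by an element of $K$. Hence $Y$ has finitely many chambers of each height. Let $Y_0\subset Y$ be the union of the chambers of height $0$.

\begin{lemma}\label{glue}
The finite complex $Y_0$ is connected, and $\pi_1(Y_0)\to\pi_1(Y)$ is an isomorphism.
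\end{lemma}

\begin{proof}
List the chambers of $Y$ so that the absolute value of the height never decreases, and build $Y$ from $Y_0$ by adding them in this order. Let $C$ be the image of $P\times\{x\}$, and identify it with $P$. Suppose first that its height $h$ is positive. For each $e\in E$ let $d(e)\in e$ be the label of the edge $[x_e-1,x_e]$ of the $e$-th line, and put
\[
A=\bigcup_{e\in E}d(e)\subset C.
\]

We claim that $C$ meets the union of the earlier chambers exactly in $A$. If $p\in d(e)$, then lowering $x_e$ by $1$ gives a chamber of height $h-1$ through $p$, and this chamber comes before $C$. If $p\notin A$ and $(p,y)\sim(p,x)$, then $y_e\ge x_e$ for every $e$. So every other chamber through $p$ has height greater than $h$, and comes after $C$. This proves the claim. For $h<0$ the same argument applies with the edges $[x_e,x_e+1]$.

By Lemma \ref{disc}, each step thus attaches a ball along a connected and simply connected subcomplex of its boundary. This does not change the set of components, and by van Kampen's theorem it does not change their fundamental groups. Every path and every homotopy in $Y$ lies in some finite stage. Since $Y$ is connected, the lemma follows.
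\end{proof}

\begin{lemma}\label{count}
$H_3(Y;\Z)$ has infinite rank.
\end{lemma}

\begin{proof}
Let $t$ generate the deck group of $Y\to X$. By Lemma \ref{local}, the cellular chain groups $C_3(Y)$ and $C_2(Y)$ are free modules over the domain $\Z[t^{\pm1}]$, of ranks $64\cdot2^{30}$ and $12\cdot 2^{30}$. Since $12<64$, the boundary map has a nonzero element $z$ in its kernel. As $C_3(Y)$ is free, the cycles $t^iz$, for $i\in\Z$, are linearly independent over $\Z$. There are no $4$-cells, so they remain independent in homology.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{brady}]
Put $G=\pi_1(X)$ and $H=\pi_1(Y)$. The cover $Y\to X$ gives the exact sequence. By Lemma \ref{local} and Theorem \ref{link}, the group $G$ is torsion-free and hyperbolic, and $X$ and $Y$ are aspherical. By Lemma \ref{glue}, $H$ is the fundamental group of a finite complex, so it is finitely presented. By Lemma \ref{count}, the group $H_3(H;\Z)=H_3(Y;\Z)$ is not finitely generated. Hence $H$ is not of type $FP_3$.
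\end{proof}

\section{Concluding remarks}

Like the examples of Brady and Lodha, $G$ is the fundamental group of a compact nonpositively curved cube complex of dimension three. To see this, cut each dodecahedron into twenty cubes. The new vertex links are icosahedra, joins of a pentagon with a finite set, and joins of three finite sets, all of which are flag. Brady and Lodha also construct, on the way to Theorem \ref{brady}, a Morse function whose ascending and descending links are all $2$-spheres. Our proof does not use such a function and does not produce one.

The universal cover of $X$ is a right-angled building, and $\widehat X$ is an instance of the basic construction of \cite[Chapter 5]{Davis}. The associated group is the graph product of twelve copies of $(\Z/2)^6$ over the icosahedron, which contains $G$ with index $2^{36}$. This graph product is the Coxeter group of the enlarged icosahedron in the sense of \cite{IMN}, which explains the coincidence of groups noted in the introduction.

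The argument also applies when $P$ is a right-angled hexagon ($n=2$) or the right-angled $120$-cell ($n=4$), with facets in place of faces. Each facet is then disjoint from $3$ or $107$ others, and the inequality $12<2^6$ is replaced by $6<2^3$ or $120<2^{107}$. Facets that meet pairwise have a common point, so the union in Lemma \ref{disc} is $\partial P$ or an $(n-1)$-ball. Up to homotopy, $Y$ is therefore obtained from $Y_0$ by attaching $n$-cells. Hence $H$ is of type $F_{n-1}$, while $H_n(H;\Z)$ has infinite rank. For $n=2$ this is Theorem \ref{rips}. For $n=4$ it gives a subgroup of a hyperbolic group that is of type $F_3$ but not $F_4$, whose existence was first proved in \cite{LMP}. The method stops there, because $\mathbb{H}^n$ contains no compact right-angled polytope for $n\ge5$ \cite[Chapter 6]{Davis}. Examples in all higher degrees are constructed by other means in \cite{LP}.

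\end{document}
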